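\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{exam}{Example}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\title{\Large\bf Long properly colored paths and cycles\\ in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an edge-colored graph in which every vertex meets at least $d$
colors, and let $3\le k\le d+1$. In 2010, Lo conjectured that $G$ contains a
properly colored cycle of length at least $k$ or a properly colored path of
length $k2^{d-k+2}-2$. He verified the cases $k=3$, $k=4$ and $k=d+1$, and for
$d\ge\lceil 3k/2\rceil-3$ he obtained a path that is shorter by a factor
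exponential in $k$. In this paper, we prove the conjecture for all $k$ and $d$.
The bound is best possible for every such pair. As a consequence, if $G$ has
$n$ vertices and $d>\log_2 n$, then $G$ contains a properly colored cycle of
length at least $d+2-\log_2 n$. The proof combines rotations of paths with
counting in two ways in an edge-minimal subgraph.
\end{abstract}

\section{Introduction}\label{Sec:1}
All graphs in this paper are finite and simple. An \emph{edge-colored graph} is
a graph $G$ together with a map $C:E(G)\to\mathbb{N}$. The \emph{color degree}
$d^c_G(v)$ of a vertex $v$ is the number of different colors on the edges at
$v$, and $\delta^c(G)$ is the smallest color degree in $G$. A subgraph is
\emph{properly colored}, or \emph{PC}, if adjacent edges of it never have the
same color, and it is \emph{rainbow} if no two of its edges have the same
color. The \emph{length} of a path or cycle is its number of edges, while $|P|$
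denotes the number of vertices of $P$. Other terminology follows \cite{BM08}.

A classical result of Dirac \cite{D52} says that a graph with minimum degree
$d\ge2$ has a cycle of length at least $d+1$. The direct analog for PC cycles is
false, since there are edge-colored graphs with arbitrarily large minimum color
degree and no PC cycle at all. Graphs without PC cycles were described by
Grossman and H\"aggkvist \cite{GH83} and by Yeo \cite{Y97}; see
\cite[Chapter~16]{BG09} for a survey. One can still hope that a graph without
long PC cycles has a very long PC path. Wang and H.~Li \cite{WL09} showed that
$\delta^c(G)\ge d\ge2$ forces a PC path of length $2d$ or a PC cycle of length
at least $\lceil 2d/3\rceil+1$. Lo found the best possible form of this result.

\begin{theorem}[\cite{L14}]\label{Thm:Lo1}
If $\delta^c(G)\ge d\ge2$, then $G$ contains a PC path of length $2d$ or a PC
cycle of length at least $d+1$.
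\end{theorem}

He also showed that the path grows exponentially once $d$ exceeds $3k/2$, where
$k$ bounds the lengths of PC cycles.

\begin{theorem}[\cite{L14}]\label{Thm:Lo2}
Let $k\ge3$. If $\delta^c(G)\ge d\ge\lceil 3k/2\rceil-3$, then $G$ contains a
PC path of length $k2^{d-\lceil 3k/2\rceil+4}-2$ or a PC cycle of length at
least $k$.
\end{theorem}

In the same paper, which first appeared in 2010, Lo proposed a common
strengthening of these two theorems.

\begin{conj}[{\cite[Conjecture~1.7]{L14}}]\label{Conj:Lo}
Let $k\ge3$. If $\delta^c(G)\ge d\ge k-1$, then $G$ contains a PC path of
length $k2^{d-k+2}-2$ or a PC cycle of length at least $k$.
\end{conj}

Theorem \ref{Thm:Lo1} is the case $k=d+1$, and Theorem \ref{Thm:Lo2} gives the
cases $k=3$ and $k=4$. Later, Lo \cite{L19} obtained longer PC cycles in graphs
on $n$ vertices with $\delta^c(G)\ge(1/2+\varepsilon)n$. To our knowledge, no
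other pair $(k,d)$ of Conjecture \ref{Conj:Lo} has been settled, and Theorem
\ref{Thm:Lo2} has not been improved. Our main result confirms the conjecture in
full.

\begin{theorem}\label{Thm:Main}
Let $k\ge3$ and $d\ge k-1$ be integers. Let $G$ be an edge-colored graph with
$\delta^c(G)\ge d$ and with no PC cycle of length at least $k$. Then $G$
contains a PC path of length $k2^{d-k+2}-2$.
\end{theorem}

Lo \cite[Proposition~1.5]{L14} showed that this length cannot be increased for
any $k$ and $d$. We include a construction for completeness.

\begin{exam}\label{Ex:1}
Let $G_{k-2}$ be a rainbow $K_{k-1}$. For $d\ge k-1$, take $d$ disjoint copies
of $G_{d-1}$, and join a new vertex to all vertices of the $i$th copy by edges
of a new color $c_i$. The resulting graph $G_d$ has $\delta^c(G_d)=d$. No PC
cycle passes through the new vertex, so all PC cycles have length less than $k$.
A path meets at most two of the copies, so by induction it has at most
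$k2^{d-k+2}-1$ vertices.
\end{exam}

Theorem \ref{Thm:Main} implies that Dirac's bound holds for PC cycles up to a
logarithmic error. Used in the same way, Theorem \ref{Thm:Lo2} gives cycles of
length only about $2d/3$.

\begin{theorem}\label{Thm:Circ}
Let $G$ be an edge-colored graph on $n$ vertices with $\delta^c(G)=d>\log_2n$.
Then $G$ has a PC cycle, and the length $c$ of a longest one satisfies
$$c\ge d+1-\log_2\frac{n+1}{c+1}\ge d+2-\log_2 n.$$
In particular, if $d\ge\varepsilon n$ for a fixed $\varepsilon>0$ and $n$ is
large, then $c\ge d-\log_2(1/\varepsilon)$.
\end{theorem}

\begin{rem}\label{Rem:min}
We call $G$ \emph{edge-minimal} if every edge has an end at which its color
occurs only once. Deleting an edge with no such end changes no color degree.
Hence every edge-colored graph has an edge-minimal spanning subgraph with the
same color degrees. Subgraphs of edge-minimal graphs are edge-minimal.
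\end{rem}

Our counting resembles the way X.~Li, Ning, Shi, and Zhang \cite{LNSZ21}
count rainbow triangles. They work in an edge-minimal graph and prove local
estimates containing error terms caused by repeated colors. These terms are not
bounded separately; they cancel when the estimates are added. We follow them in using
edge-minimality, and a similar cancellation occurs with lengths of cycles. A repeated color may force a PC cycle to skip a segment
of a path, and we have no useful bound on this loss alone. We therefore add the
lengths of two cycles, and edge-minimality shows that the loss of each is
recovered in the other.

Rotations are due to P\'osa \cite{P76}, and their use together with crossings in
this problem is due to Lo \cite{L14}. The closest earlier statement to our main
lemma is \cite[Lemma~3.2]{L14}, whose proof also uses edge-minimality. It gives
the same cycle lengths, but it needs both ends of the path to be rotated freely.
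Our lemma keeps one end fixed. This allows us to apply it to a terminal segment
of a longer path, and so to run an induction on $d$ without loss.

The rest of the paper has four sections. Section \ref{Sec:2} contains two
counting statements. In Section \ref{Sec:3}, we prove the main lemma. In Section
\ref{Sec:4}, we prove a result stronger than Theorem \ref{Thm:Main} and deduce
Theorems \ref{Thm:Main} and \ref{Thm:Circ}. Section \ref{Sec:5} poses two
problems. The proofs do not depend on any of the results quoted above.

\section{Counting along a path}\label{Sec:2}
Let $R=r_1\cdots r_m$ be a PC path with $m\ge2$, and let $e\notin E(R)$ be an
edge at $r_i$. We say that $e$ \emph{goes left} at $r_i$ if
$$i>1\text{ and }C(e)\ne C(r_{i-1}r_i),\qquad\text{or}\qquad
i=1\text{ and }C(e)=C(r_1r_2).$$
In both cases, $e$ followed by $r_i\cdots r_1$ is properly colored, and it can
be continued at $r_1$ by any edge whose color is not $C(r_1r_2)$. We say that
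$e$ \emph{goes right} at $r_i$ if it goes left with respect to the reversed
path. Every such edge goes in at least one direction. It is \emph{left-only} if
it does not go right, and \emph{right-only} if it does not go left. An
\emph{interval} is a set of consecutive vertices of $R$, possibly empty.

\begin{lemma}\label{Lem:interval}
Let $R$ be a PC path in an edge-minimal graph.
\begin{itemize}
\item[(a)] There cannot be both a left-only edge at $r_i$ and a right-only edge
at $r_{i+1}$.
\item[(b)] Let $S$ be a nonempty interval, and let $A,B\subseteq S$. Suppose that
there is a left-only edge at each vertex of $A$ and a right-only edge at each
vertex of $B$. Then
$$|A|+|B|\le |S|-1+\epsilon_A+\epsilon_B\le |S|+1,$$
where $\epsilon_A=1$ if the last vertex of $S$ is in $A$, $\epsilon_B=1$ if the
first vertex of $S$ is in $B$, and these numbers are $0$ otherwise.
\end{itemize}
\end{lemma}

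\begin{proof}
In (a), both edges would have the color of $r_ir_{i+1}$, contrary to
edge-minimality. For (b), assign to each vertex of $A$, except the last vertex of
$S$, the edge of $R$ on its right. Assign to each vertex of $B$, except the first
vertex of $S$, the edge on its left. By (a), each of the $|S|-1$ edges of $R$
inside $S$ is assigned at most once.
\end{proof}

The cancellation takes the following form. For $X,Y\subseteq V(R)$, call an
interval \emph{sparse} if each of its subintervals $S$ satisfies
$|S\cap X|+|S\cap Y|\le|S|+1$.

\begin{prop}\label{Prop:two}
If $I$ and $J$ are sparse intervals and $I\cap J$ is disjoint from $X\cup Y$,
then
$$|V(R)\setminus I|+|V(R)\setminus J|\ge|X|+|Y|-2.$$
\end{prop}

\begin{proof}
A vertex outside $I\cup J$ contributes $2$ to the left side and at most $2$ to
$|X|+|Y|$. A vertex of $I\cap J$ contributes to neither. The remaining vertices
form at most two intervals, each contained in $I$ or in $J$. Such an interval
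$S$ contributes $|S|$ to the left side and at most $|S|+1$ to $|X|+|Y|$.
\end{proof}

\section{Long cycles from a crossing}\label{Sec:3}
From now on a path is read from its first vertex to its last. Let
$P=v_1\cdots v_\ell$ be a PC path. For $1\le i\le\ell-2$, we call $v_i$ a
\emph{pivot} if
$$v_1\cdots v_i\,v_\ell v_{\ell-1}\cdots v_{i+1}$$
is a PC path, and we call this path a \emph{rotation} of $P$. Let $\R(P)$ be the
set of paths obtained from $P$ by zero or more rotations. They all have the same
vertex set and the same first vertex. We say that $P$ is \emph{$d$-rich} if the
last vertex of every member of $\R(P)$ has color degree at least $d$ in
$G[V(P)]$. We say that $P$ has a \emph{crossing at $i$} if $v_i$ is a pivot and
there is an edge $v_1v_j$ with $j>i$ and $C(v_1v_j)\ne C(v_1v_2)$.

A rotation that changes the color of the first edge has pivot $v_1$, and then
$v_1\cdots v_\ell v_1$ is a PC cycle. Thus:
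\begin{equation}\label{eq:first}
\begin{array}{c}
\text{if no PC cycle has vertex set $V(P)$, then the first edges}\\
\text{of all members of $\R(P)$ have the same color.}
\end{array}
\end{equation}

\begin{lemma}\label{Lem:cross}
Let $G$ be edge-minimal and $d\ge2$. Let $P$ be a $d$-rich path whose first
vertex $x$ has color degree at least $d$ in $G[V(P)]$. Suppose that some member
of $\R(P)$ has a crossing.
\begin{itemize}
\item[(i)] If $|P|\ge2d+1$ and $d\ge3$, then $G$ has a PC cycle of length at
least $d$.
\item[(ii)] If $|P|\le2d$, then $G$ has a PC cycle of length at least $d+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $V(G)=V(P)$ and that every PC cycle has length at most $d$.
Since $|P|\ge d+1$, there is no PC Hamilton cycle. Let $\alpha$ be the common
color of the first edges in (\ref{eq:first}).

Choose a member of $\R(P)$ with a crossing at $s$, where $s$ is as large as
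possible. Write it as $TQ$, with
$$T=t_1\cdots t_s,\quad Q=q_1\cdots q_m,\qquad
x=t_1,\quad w=t_s,\quad y=q_1,\quad z=q_m.$$
Both $Tq_1\cdots q_m$ and $Tq_m\cdots q_1$ belong to $\R(P)$, so reversing $Q$
gives a symmetry between $y$ and $z$. Let $\Theta$ be the union of $T$, $Q$, $wy$
and $wz$. Left and right refer to $T$ at vertices of $T$, and to $Q$ at vertices
of $Q$.

At each vertex $v$, \emph{select} one edge of each color present at $v$, using an
edge of $\Theta$ whenever possible. We make the choice at $x$ so that an edge
from $x$ to $Q$ of color other than $\alpha$ is selected. Let $N[v]$ consist of
$v$ and the other ends of the edges selected at $v$. Then $|N[v]|\ge d+1$ if
$v=x$ or if $v$ is the last vertex of a member of $\R(P)$. In particular, no PC
cycle contains such a set $N[v]$.

An edge selected at $v$ and not in $\Theta$ is a \emph{chord from $v$}, and its
other end is a \emph{foot of $v$}. A chord from $v$ differs in color from every
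edge of $\Theta$ at $v$. The cycles written below are PC by this fact and the
definition of going left and right.

Let $q_{a_0}$ and $q_{b_0}$ be the first and last feet of $x$ on $Q$.

\begin{claim}\label{Cl:1}
The chord $xq_{a_0}$ is left-only, the chord $xq_{b_0}$ is right-only, and
$b_0\ge a_0+2$.
\end{claim}
If $xq_{a_0}$ goes right, then $xq_{a_0}\cdots q_mt_s\cdots t_1$ is a PC cycle.
It contains $x$, all feet of $x$, and a neighbor of $x$ in color $\alpha$, so it
has at least $d+1$ vertices. The second assertion is symmetric. The third follows
from the first two and Lemma \ref{Lem:interval}(a).

\begin{claim}\label{Cl:2}
If $zq_i$ is a chord from $z$ with $i<b_0$, then $i>1$ and the chord is
right-only. If $yq_i$ is a chord from $y$ with $i>a_0$, then $i<m$ and the chord
is left-only.
\end{claim}
If $1<i<b_0$ and $zq_i$ goes left, then $TQ$ has a crossing at $s+i$, contrary to
the choice of $s$. Suppose that $i=1$. If $C(zy)\ne C(wy)$, then $TQ$ has a
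crossing at $s+1$. Otherwise $C(zy)$ differs from both $C(yq_2)$ and $C(wz)$.
Since $a_0<m$, the path $Tq_m\cdots q_1$ then has a crossing at $s+1$. This proves
the first assertion, and the second is symmetric.

\medskip
We shall also use the following observation. If a chord $zt_i$ from $z$ goes
left, then $i<s$ and
\begin{equation}\label{eq:rot}
t_1\cdots t_i\,q_m\cdots q_1\,t_s\cdots t_{i+1}\in\R(P),
\qquad\text{so}\qquad |N[t_{i+1}]|\ge d+1.
\end{equation}
The same holds for chords from $y$, with $Q$ reversed.

\medskip\noindent
{\bf Proof of (i).}
Suppose that $s+m\ge2d+1$, that $d\ge3$, and that every PC cycle has length at
most $d-1$. The cycle $xq_{b_0}\cdots q_mt_s\cdots t_1$ shows that $s\le d-2$.
Hence $m>d$, and no PC cycle contains all vertices of $Q$. It follows that
$C(wy)=C(wz)$ and that every chord from $y$ or $z$ to $T$ is left-only.

The same cycle does not contain $N[z]$, so the first vertex $q_p$ of $N[z]$ on
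$Q$ has $p<b_0$. If $z$ has no foot on $T$, then $|N[z]\cap V(Q)|\ge d\ge3$, and
$zq_p$ is a chord. By Claim \ref{Cl:2}, $q_p\cdots q_mq_p$ is then a PC cycle of
length at least $d$. Thus $z$ has a foot $t_i$, and similarly $y$ has a foot
$t_j$. By symmetry, assume that $j\le i<s$. Put $f=t_{i+1}$ and $g=t_{j+1}$.

Write $q'_r=q_{m+1-r}$. For $v\in\{x,f,g\}$, let $\lambda(v)$ be the largest $r$
such that a chord from $v$ goes left at $q_r$. Let $\rho(v)$ be the largest $r$
such that a chord from $v$ goes right at $q'_r$. If there is no such chord, the
value is $0$. Claim \ref{Cl:1} gives $\lambda(x),\rho(x)\ge1$. Let $\sigma$ be
one plus the number of feet of $x$ on $T$. Every foot of $v$ on $Q$ is among the
first $\lambda(v)$ or the last $\rho(v)$ vertices of $Q$, and only one of $wy,wz$
is selected at $w$. Therefore
\begin{equation}\label{eq:deg}
\sigma+\lambda(x)+\rho(x)\ge d,\qquad
s+\lambda(v)+\rho(v)\ge d\quad\text{for }v\in\{f,g\}.
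\end{equation}
A chord from $v=t_h$ to $Q$ can be followed to an end of $Q$, then to $w$, and
then back to $v$ along $T$. Hence
\begin{equation}\label{eq:single}
\max\{\lambda(v),\rho(v)\}+s-h+1\le d-1 .
\end{equation}
In particular, each of $\lambda(x)+\rho(f)$, $\lambda(g)+\rho(x)$ and
$\lambda(f)+\rho(x)$ is at most $2d-3-s<m$. So in each of the next three cycles
the two segments of $Q$ are disjoint.

The cycle
$xq_{\lambda(x)}\cdots q_1\,t_s\cdots t_{i+1}\,q'_{\rho(f)}\cdots q_m\,
t_i\cdots t_1$ and its symmetric counterpart for $g$ give
\begin{align}
s+\lambda(x)+\rho(f)&\le d-1,\label{eq:c1}\\
s+\lambda(g)+\rho(x)&\le d-1.\label{eq:c2}
\end{align}
If $\rho(f)=0$ or $\lambda(g)=0$, the corresponding inequality follows from
(\ref{eq:single}) instead. By (\ref{eq:deg}), we now have
$\lambda(f),\rho(g)\ge1$. The cycle
$xq'_{\rho(x)}\cdots q_m\,t_s\cdots t_{i+1}\,q_{\lambda(f)}\cdots q_1\,
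t_j\cdots t_1$ gives
\begin{equation}\label{eq:c3}
s-i+j+\lambda(f)+\rho(x)\le d-1.
\end{equation}
If $x$ has no foot $t_h$ with $j<h\le i$, then $s-i+j\ge\sigma$, and the sum of
(\ref{eq:c1}) and (\ref{eq:c3}) contradicts (\ref{eq:deg}).

So let $t_h$ be the last such foot. The chord $xt_h$ is left-only, since otherwise
$xt_h\cdots t_sq_m\cdots q_1t_j\cdots t_1$ is a PC cycle containing $Q$. Thus
$C(xt_h)=C(t_ht_{h+1})$. By (\ref{eq:c3}), and by (\ref{eq:single}) for $g$, we
have $\lambda(f)+\rho(g)\le2d-2-2s+i<m$. Hence
$$x\,t_h\cdots t_{j+1}\,q'_{\rho(g)}\cdots q_m\,t_s\cdots t_{i+1}\,
q_{\lambda(f)}\cdots q_1\,t_j\cdots t_1$$
is a PC cycle. It contains every foot of $x$ on $T$, so
$\sigma+\lambda(f)+\rho(g)\le d-1$. Adding (\ref{eq:c1}) and (\ref{eq:c2}) to
this inequality and using (\ref{eq:deg}), we obtain $3d\le3d-3$. This
contradiction proves (i).

\medskip\noindent
{\bf Proof of (ii).}
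Now suppose that $s+m\le2d$, and recall that all PC cycles have length at most
$d$. Let $q_a$ be the last vertex of $Q$ at which a chord from $x$ goes left, and
let $q_b$ be the next foot of $x$. Both exist by Claim \ref{Cl:1}.

\begin{claim}\label{Cl:3}
Every foot $q_p$ of $z$ has $p>a_0$, and every foot $q_p$ of $y$ has $p<b_0$.
\end{claim}
By symmetry it suffices to treat $z$. Suppose that its first foot $q_p$ on $Q$ has
$p\le a_0$. By Claim \ref{Cl:2}, $p\ge2$ and $zq_p$ goes right.

If $s=1$, then $b_0<m$, and $q_{a_0+1}\notin N[z]$ by Claims \ref{Cl:1} and
\ref{Cl:2} and Lemma \ref{Lem:interval}(a). The PC cycle $q_p\cdots q_mq_p$
contains this vertex and $N[z]\setminus\{x\}$, so it is too long. Hence $s\ge2$.

Let $C_1=xq_a\cdots q_1t_s\cdots t_1$. If $y$ has a foot $q_r$ with $a_0<r<b$,
take the last one and let
$$C_2=xq_b\cdots q_m\,q_p\cdots q_r\,q_1\,t_s\cdots t_1.$$
Otherwise let $C_2=xq_b\cdots q_mt_s\cdots t_1$. We compare the contributions of
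the vertices to $|C_1|+|C_2|$ and to $|N[x]|+|N[y]|$.
\begin{itemize}
\item Every vertex of $T$ lies on both cycles.
\item The vertices $q_1,\ldots,q_{a_0}$ lie on $C_1$, and only $q_{a_0}$ belongs
to $N[x]$. They contribute at most one more to the second sum than to the first.
\item For $a_0<h<b$, the vertex $q_h$ lies on $C_1$ if it is in $N[x]$, and on
$C_2$ if it is in $N[y]$.
\item The interval $S=\{q_b,\ldots,q_m\}$ lies on $C_2$. On $S$, the chords from
$x$ are right-only and those from $y$ are left-only, and $q_m\notin N[y]$. By
Lemma \ref{Lem:interval}(b), $S$ contributes at most $|S|$ to the second sum.
\end{itemize}
Therefore $|C_1|+|C_2|\ge|N[x]|+|N[y]|-1\ge2d+1$. This contradiction proves the
claim.

\medskip
We next count $N[y]$ and $N[z]$. At most $a_0+1$ vertices of
$\{x,q_2\}\cup\{q_1,\ldots,q_{a_0}\}$ belong to $N[y]$. This is clear if
$a_0\ge2$; if $a_0=1$, then $C(xy)=C(yq_2)$ and so $x\notin N[y]$. Similarly, at
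most $m-b_0+2$ vertices of $\{x,q_{m-1}\}\cup\{q_{b_0},\ldots,q_m\}$ belong to
$N[z]$.

By Claims \ref{Cl:2} and \ref{Cl:3}, the remaining members of $N[y]$ and $N[z]$ on
$Q$ are feet strictly between $q_{a_0}$ and $q_{b_0}$. The chords from $y$ to
these feet are left-only, and those from $z$ are right-only. Apply Lemma
\ref{Lem:interval}(b) to $\{q_{a_0},\ldots,q_{b_0}\}$, where $A$ consists of
$q_{a_0}$ and these feet of $y$, and $B$ consists of $q_{b_0}$ and these feet of
$z$. It shows that these feet contribute at most $b_0-a_0-2$. In total,
$\{x\}\cup V(Q)$ contributes at most $m+1$ to
$$|N[y]|+|N[z]|\ge2d+2\ge s+m+2.$$
Hence $s\ge2$. As $w$ contributes $2$, the $s-2$ vertices of
$T^\circ=\{t_2,\ldots,t_{s-1}\}$ contribute at least $s-1$. Call a vertex of
$T^\circ$ \emph{double} if it is a foot of both $y$ and $z$, and \emph{empty} if
it is a foot of neither. We have shown that
\begin{equation}\label{eq:double}
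\text{there are more double vertices than empty vertices.}
\end{equation}
In particular, $s\ge3$.

\begin{claim}\label{Cl:4}
If a chord from $y$ or $z$ goes left at $t_i$, then every chord from $x$ to a
vertex $t_j$ with $i<j<s$ is left-only.
\end{claim}
By symmetry, suppose that the claim fails for a chord from $z$. Among such
counterexamples take one with $j-i$ minimum. Let $q_r$ be the first vertex of $Q$
at which a chord from $x$ goes right. The PC cycles
$$C_1=xt_j\cdots t_s\,q_1\cdots q_m\,t_i\cdots t_1,\qquad
C_2=xq_r\cdots q_m\,t_s\cdots t_1$$
miss exactly $I=\{t_{i+1},\ldots,t_{j-1}\}$ and $J=\{q_1,\ldots,q_{r-1}\}$,
respectively. On both intervals, the chords from $x$ are left-only and those from
$z$ are right-only, by the choice of $i,j,r$ and Claim \ref{Cl:2}.

By Lemma \ref{Lem:interval}(b), $I$ contributes at most $|I|+1$ to
$|N[x]|+|N[z]|$. Here the case $i=1$ needs a comment, because $t_2\in N[x]$ is not
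a foot. In that case $t_2\notin N[z]$ by Lemma \ref{Lem:interval}(a), and we apply
part (b) to $I\setminus\{t_2\}$. The feet in $J$ contribute at most $|J|$, since
$q_1\notin N[z]$, and $q_{m-1}$ may add one more. All other vertices lie on both
cycles. Moreover, $z\notin N[x]$ or $x\notin N[z]$, as there is no PC Hamilton
cycle. Thus
$$|C_1|+|C_2|\ge|N[x]|+|N[z]|-2+1\ge2d+1,$$
a contradiction. This proves the claim.

\begin{claim}\label{Cl:5}
Suppose that a chord from $z$ goes left at $t_i$, and put $f=t_{i+1}$. Suppose
also that one of the following holds:
\begin{itemize}
\item[(A)] a chord from $y$ goes left at $t_i$, and $\gamma=0$;
\item[(B)] a chord from $y$ or $z$ goes right at $t_c$, where $i+2\le c<s$, and
$\gamma=c-i-2$.
\end{itemize}
Then $|V(T)\setminus N[x]|+|V(T)\setminus N[f]|\le\gamma$.
\end{claim}
Choose $p<r$ with $r-p$ minimum such that a chord from $x$ goes left at $q_p$, and
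either $r=m+1$ or an edge selected at $f$ goes right at $q_r$. Choose $p'<r'$ with
$r'-p'$ minimum such that a chord from $x$ goes right at $q_{r'}$, and either
$p'=0$ or an edge selected at $f$ goes left at $q_{p'}$. Both choices are possible
by Claim \ref{Cl:1}. The edges $fq_r$ and $fq_{p'}$, when defined, are chords even
if $f=w$: we have $r>1$ and $p'<m$, while $wq_1$ is right-only and $wq_m$ is
left-only.

Let $I=\{q_h:p<h<r\}$ and $J=\{q_h:p'<h<r'\}$. On $I$, the edges selected at $x$
are right-only and those selected at $f$ are left-only. On $J$ the directions are
exchanged. Hence $I\cap J$ is disjoint from $N[x]\cup N[f]$, and both intervals
are sparse for $N[x]\cap V(Q)$ and $N[f]\cap V(Q)$ by Lemma
\ref{Lem:interval}(b). Proposition \ref{Prop:two} gives
\begin{equation}\label{eq:cancel}
(m-|I|)+(m-|J|)\ge|N[x]\cap V(Q)|+|N[f]\cap V(Q)|-2.
\end{equation}

There is a PC cycle $C_1$ of length $s+m-|I|$. It is
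$xq_p\cdots q_1t_s\cdots t_1$ if $r=m+1$, and otherwise it is
$$xq_p\cdots q_1\,t_s\cdots t_{i+1}\,q_r\cdots q_m\,t_i\cdots t_1.$$
There is also a PC cycle $C_2$ of length at least $s-\gamma+m-|J|$. If $p'=0$, take
$xq_{r'}\cdots q_mt_s\cdots t_1$. If $p'>0$ and (A) holds, take
$$xq_{r'}\cdots q_m\,t_s\cdots t_{i+1}\,q_{p'}\cdots q_1\,t_i\cdots t_1.$$
If $p'>0$ and (B) holds, take
$$xq_{r'}\cdots q_m\,L\,q_1\cdots q_{p'}\,t_{i+1}\cdots t_1,$$
where $L=t_c\cdots t_s$ if the chord at $t_c$ is from $z$, and $L=t_s\cdots t_c$
if it is from $y$. By (\ref{eq:cancel}),
$$2d\ge|C_1|+|C_2|\ge|N[x]|+|N[f]|-2
+|V(T)\setminus N[x]|+|V(T)\setminus N[f]|-\gamma.$$
The claim now follows from (\ref{eq:rot}).

\medskip
Suppose that at some double vertex $t_i$ the chords from $y$ and $z$ both go left.
By Claim \ref{Cl:5}(A), $xt_{i+1}$ is selected at both of its ends. It is not in
$\Theta$, since $i\ge2$. It therefore closes the path in (\ref{eq:rot}) into a PC
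Hamilton cycle, which is impossible. So at every double vertex one of the two
chords is right-only.

By (\ref{eq:double}), there is a first vertex $t_c$ of $T^\circ$ at which a chord
from some $v\in\{y,z\}$ is right-only. The chord from $v$ to its first foot on $T$
is left-only, since otherwise it closes a PC cycle containing $N[v]$. By Lemma
\ref{Lem:interval}(a), this foot has index at most $c-2$. Let $i\le c-2$ be the
largest index such that $t_i$ is a foot of $y$ or $z$. By symmetry, assume that it
is a foot of $z$. The chord $zt_i$ goes left: for $i>1$ by the choice of $c$, and
for $i=1$ because there is no PC Hamilton cycle. Thus (B) holds.

If $c=3$, then $i=1$ and $C(xz)=\alpha$, so $z\notin N[x]$. With $L$ as above, the
PC cycle $xq_b\cdots q_m\,L\,q_1\cdots q_ax$ contains $z$ and
$N[x]\setminus\{t_2\}$. It has at least $d+1$ vertices, a contradiction.

Hence $c\ge4$. The $\gamma=c-i-2$ vertices $t_{i+1},\ldots,t_{c-2}$ are empty, so
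by (\ref{eq:double}) there are at least $\gamma+1$ double vertices $t_h$. Each has
$h\ge c$. If $t_{h-1}\in N[x]$, then $xt_{h-1}$ is a chord, since $h-1\ge3$. It is
left-only by Claim \ref{Cl:4}, which contradicts Lemma \ref{Lem:interval}(a).
Therefore $|V(T)\setminus N[x]|\ge\gamma+1$, contrary to Claim \ref{Cl:5}(B). This
completes the proof of Lemma \ref{Lem:cross}.
\end{proof}

\section{Long paths in graphs without long cycles}\label{Sec:4}
We now prove a stronger form of Theorem \ref{Thm:Main}, in which the color degree
condition is imposed only on the ends of rotated paths.

\begin{theorem}\label{Thm:Rich}
Let $k\ge3$ and $d\ge k-1$. Let $G$ be an edge-minimal graph with no PC cycle of
length at least $k$, and let $P$ be a PC path in $G$.
\begin{itemize}
\item[$(A_d)$] If $P$ is $d$-rich, then $|P|\ge k2^{d-k+1}$.
\item[$(B_d)$] If $P$ and its reverse are both $d$-rich, then
$|P|\ge k2^{d-k+2}-1$.
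\end{itemize}
\end{theorem}

\begin{proof}
Let $P=v_1\cdots v_\ell$ be $d$-rich. An edge of $G[V(P)]$ at an end of a path is
\emph{usable} if its color differs from that of the path edge at this end. Let
$a=a(P)$ be the least index such that some $u_1\cdots u_\ell\in\R(P)$ has a usable
edge $u_\ell u_a$ at its last vertex. The last vertex has at least $d-1$ usable
edges, so $a\le\ell-d$.

For any such path, the cycle $u_a\cdots u_\ell u_a$ has at least $k$ vertices and
is not PC. Hence $C(u_au_\ell)=C(u_au_{a+1})$, and $u_a$ is a pivot. No member of
$\R(P)$ has an earlier pivot. Consequently, all members of $\R(P)$ begin with
$v_1\cdots v_a$, and their $a$th edges have the same color. Call the part from
$v_a$ onward the \emph{tail} of a member of $\R(P)$. Every color that the last
vertex sees in $G[V(P)]$ occurs on an edge from it to the tail. This gives the
following statement.
\begin{itemize}
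\item[$(*)$] Let $S$ be a PC path with $V(S)\subseteq V(P)$ which ends with
$v_a\cdots v_\ell$. Then $\R(S)$ is obtained by replacing this segment of $S$ by
the tails of the members of $\R(P)$. In particular, $S$ is $d$-rich.
\end{itemize}
Indeed, consider a member of $\R(S)$ and a member of $\R(P)$ with the same tail.
All usable edges at their last vertex end in this tail, and a usable edge to $v_a$
has the color of the first edge of the tail. So the two paths have the same
pivots, and $(*)$ follows by induction on the number of rotations.

We prove the theorem by induction on $d$. First let $d=k-1$. Then $(A_d)$ says
that $\ell\ge d+1$, which is clear. Suppose that $(B_d)$ fails, so that
$\ell\le2d$. The vertex $v_1$ has color degree at least $d$ in $G[V(P)]$. It
therefore has a usable edge to some $v_j$ with $j\ge d+1>a$. By (\ref{eq:first}),
a member of $\R(P)$ with pivot $v_a$ has a crossing at $a$. Lemma
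\ref{Lem:cross}(ii) gives a PC cycle of length at least $k$, a contradiction.

Now let $d\ge k$, and assume $(B_{d-1})$. Choose $u_1\cdots u_\ell\in\R(P)$ with
pivot $u_a$, and let $Q=u_{a+1}\cdots u_\ell$. Since $|Q|\ge d\ge k$, statement
(\ref{eq:first}) applies to $Q$. Hence $u_1\cdots u_aQ'\in\R(P)$ for every
$Q'\in\R(Q)$. The last vertex of $Q'$ sees at least $d$ colors on edges to
$V(Q)\cup\{u_a\}$, so $Q$ is $(d-1)$-rich. After the rotation with pivot $u_a$, the
same argument applies to the reverse of $Q$. By $(B_{d-1})$,
$$|P|\ge|Q|+1\ge k2^{d-k+1}.$$
This proves $(A_d)$.

For $(B_d)$, assume that the reverse $\overline P$ of $P$ is also $d$-rich, and put
$b=\ell+1-a(\overline P)$. By $(*)$, both $v_a\cdots v_\ell$ and $v_b\cdots v_1$
are $d$-rich. If $b\le a$, they share at most one vertex, and $(A_d)$ gives
$$|P|\ge2\cdot k2^{d-k+1}-1,$$
as required.

Suppose that $b>a$. We rotate at the first end of $P$, keeping $v_\ell$ fixed and
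numbering positions so that $v_\ell$ remains in position $\ell$. By the definition
of $b$, some sequence of such rotations produces a path whose first vertex has a
usable edge to a position greater than $a$. Let $S$ be the first path in the
sequence with this property. All pivots used before reaching $S$ have position at
most $a$, so $S$ ends with $v_a\cdots v_\ell$.

The first vertex of $S$ has color degree at least $d$ in $G[V(P)]$, because
$\overline P$ is $d$-rich. By $(*)$, the path $S$ is $d$-rich, and some member of
$\R(S)$ has pivot $v_a$. By (\ref{eq:first}) and the choice of $S$, this member
has a crossing at $a$. Lemma \ref{Lem:cross} now gives a PC cycle of length at
least $d\ge k$, a contradiction. This proves $(B_d)$ and completes the induction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:Main}.}
By Remark \ref{Rem:min}, we may assume that $G$ is edge-minimal. Let $P$ be a
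longest PC path. No PC path with vertex set $V(P)$ can be extended, so each end of
such a path has the same color degree in $G[V(P)]$ as in $G$. Hence $P$ and its
reverse are $d$-rich. By Theorem \ref{Thm:Rich}, $P$ has at least
$k2^{d-k+2}-1$ vertices. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:Circ}.}
Note that $n\ge2$. For the moment, put $c=2$ if $G$ has no PC cycle. If
$c\ge d+1$, the first inequality holds because $c\le n$. Otherwise Theorem
\ref{Thm:Main} with $k=c+1$ gives $n+1\ge(c+1)2^{d-c+1}$, which is the first
inequality. The second follows from $(n+1)/(c+1)\le(n+1)/3\le n/2$. Since
$d>\log_2n$, we get $c>2$, so $G$ has a PC cycle. Finally, if
$d\ge\varepsilon n$ and $n$ is large, then $c\ge d+2-\log_2n$ gives
$(n+1)/(c+1)\le2/\varepsilon$. The last assertion now follows from the first
inequality. \hfill$\blacksquare$

\section{Concluding remarks}\label{Sec:5}
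Theorem \ref{Thm:Main} and Example \ref{Ex:1} determine the smallest possible
length of a longest PC path in a graph with minimum color degree $d\ge k-1$ and no
PC cycle of length at least $k$. One may also ask for the smallest possible order
of such a graph. Fujita, R.~Li, and Zhang \cite{FLZ18} determined it for $k=3$.

\begin{prob}
Let $k\ge4$ and $d\ge k-1$. Does every edge-colored graph with minimum color
degree at least $d$ and no PC cycle of length at least $k$ have at least as many
vertices as the graph $G_d$ of Example \ref{Ex:1}?
\end{prob}

In Example \ref{Ex:1}, the edges added in the recursive steps lie on no PC cycle.
We do not know whether such edges are the only obstruction to Dirac's bound.

\begin{prob}
Suppose that $\delta^c(G)\ge d\ge2$ and that every edge of $G$ lies on a PC cycle.
Must $G$ contain a PC cycle of length at least $d+1$?
\end{prob}

\end{document}
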